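\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Limits of the Transverse Desert}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I ask whether logarithmic evolution in two large transverse dimensions
can replace the energy desert in unifying the gauge couplings. For the
MSSM spectrum its coefficients obey two sum rules, which survive the
one-loop mixing with anomalous $U(1)$s. If the Higgs pair is vector-like,
I show that the bulk supplies at most two fifths of the MSSM running, so
that unification needs a string scale above $5\times10^{14}$ GeV, up to
threshold corrections. If it is not, ordinary D-instantons leave the
higgsinos far too light. I bound from below the extra matter needed to
escape these conclusions, and show that at an orbifold point without
orientifold planes three families forbid any splitting of the weak and
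strong couplings by the bulk.
\end{abstract}

\section{Introduction}

In type I theory the string scale $M_s$ can lie far below the Planck
mass $M_P$. When exactly two dimensions transverse to our brane are
large, massless bulk fields vary logarithmically across them, and the
couplings on the brane depend on $\log(M_P/M_s)$ \cite{AB}. Bachas has
argued \cite{B} that this `transverse desert' can play the role of the
energy desert, even when $M_s$ is near the TeV. He left one question
open. To account for the measured gauge couplings, the coefficients of
the transverse logarithms must differ from one another as the beta
functions of the Minimal Supersymmetric Standard Model (MSSM) do. Can
they?

Three things have been learned about this. (i) In $N=2$ brane models,
and in some $N=1$ orbifolds of them, the bulk does continue the
field-theory running \cite{ADM}. (ii) Sigma-model anomalies can produce
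a `mirage' unification scale, provided they happen to be proportional
to the beta functions \cite{I,H}. (iii) In a local model whose matter
fields all have the same K\"ahler metric, supergravity suggests
unification at $M_s^{2/3}M_P^{1/3}$ \cite{C}. This last prediction
fails, however, for orientifolds and for D3/D7 systems, because the
twisted moduli are redefined at one loop \cite{ABD,CP}. The general
answer has thus seemed to depend on the details of a realistic vacuum,
which we do not possess.

I will show that much of it does not. Under assumptions listed in the
next section, the results are the following.
\begin{itemize}
\item[(i)] If $H_uH_d$ is neutral under the brane $U(1)$s, the apparent
unification scale cannot exceed $M_s^{3/5}M_P^{2/5}$, up to thresholds.
A string scale of 10 TeV falls short by six orders of magnitude.
\item[(ii)] If $H_uH_d$ is charged, and the higgsino mass comes from an
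instanton with at least one third of the unified gauge-instanton action,
this mass is at most of order 20 eV, up to thresholds, for any $M_s$.
\item[(iii)] Extra vector-like matter helps only if its total index
exceeds a bound which I compute. For D3-branes at an orbifold point
without orientifold planes, the bulk cannot split $\alpha_2$ from
$\alpha_3$ whatever matter is added.
\end{itemize}

The algebra behind the sum rules is not new. The same combinations of
anomalies relate fermion mass determinants to a horizontal $U(1)$
\cite{Nir}. Bin\'etruy and Dudas \cite{BD} wrote them for heterotic
modular anomalies, and used them to constrain the Higgs modular weights,
following earlier work on heterotic thresholds \cite{ILR}. They also
underlie the all-loop renormalization-group invariants of Rystsov and
Stepanyantz \cite{RS}. What I add is that they govern the physical
couplings on a brane in spite of the twisted moduli, that their one free
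parameter is restricted by the open-string spectrum or by the higgsino
mass, and the bounds that follow.

\section{What the Bulk Must Supply}

Let $a=Y,2,3$ label the gauge factors, and write $S_a=8\pi^2/g_a^2$.
With $k_a=(\frac53,1,1)$ and $b_a=(11,1,-3)$, the energy desert
summarizes the data as
\begin{equation}
S_a(Q)=k_aS_U+b_a\log\frac{M_U}{Q}\ .
\label{energy}
\end{equation}
I take $\alpha_{\rm em}^{-1}=127.95$ and $\alpha_s=0.118$ at $M_Z$, and
run at one loop with the Standard Model coefficients
$(\frac{41}{6},-\frac{19}{6},-7)$ up to a common superpartner mass
$Q=3$ TeV. This gives $S_Y+S_2=791.1$ and $S_3=77.7$, from which
$M_U\simeq1.4\times10^{16}$ GeV and $S_U\simeq165$. The reduced Planck
mass is $M_P=2.4\times10^{18}$ GeV.

On a brane, equation (\ref{energy}) is replaced by
\begin{equation}
S_a(Q)=k_aS_0+b_a\log\frac{M_s}{Q}+\beta_a\log\rho+\Delta_a\ ,
\qquad \rho\equiv\frac{M_P}{M_s}\ .
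\label{brane}
\end{equation}
For two large dimensions of radius $r$ one has $\rho\sim rM_s$, and the
$\beta_a$ are the coefficients of the transverse evolution. The
hypothesis of a transverse desert is that the constant term is
universal, apart from small thresholds $\Delta_a$.

For any triple $v_a$ define $\langle v\rangle=v_Y+v_2-\frac83v_3$, so
that $\langle k\rangle=0$ and $\langle b\rangle=20$. Comparing
(\ref{energy}) with (\ref{brane}) eliminates both unified couplings:
\begin{equation}
20\log\frac{M_U}{M_s}=\langle\beta\rangle\log\rho+\delta\ ,
\qquad\delta\equiv\langle\Delta\rangle\ .
\label{need}
\end{equation}
For $M_s=10$ TeV the two logarithms are $28.0$ and $33.1$, and we need
$\langle\beta\rangle\simeq17$. Since $\langle S\rangle=584$, a
five-percent threshold corresponds to $|\delta|\simeq30$.

I work in a perturbative $N=1$ vacuum, in the T-dual frame with D3- and
D7-branes. Near our brane the internal space is
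$(\mathbb C\times{\cal X})/\mathbb Z_N$, possibly orientifolded. Here
$\mathbb C$ is the large plane, and $\cal X$ is a string-size $T^4$, K3
or orbifold thereof. I make three assumptions.
\begin{itemize}
\item[(A)] Below $M_s$ the gauge group and the charged fields are those
of the MSSM, and the gauge fields live on branes localized in the plane.
The three Yukawa matrices arise on the disk and have non-zero
determinants.
\item[(B)] Apart from the large K\"ahler moduli, any modulus that enters
the gauge kinetic functions or the superpotential is either absorbed by
a massive $U(1)$, or has a value independent of $\rho$.
\item[(C)] Supersymmetry breaking affects only the thresholds, and
hypercharge does not mix with bulk fields.
\end{itemize}
Assumption (B) holds for moduli fixed by a superpotential, including one
generated on a distant brane as proposed in \cite{B}. The mixing
forbidden by (C) would give the photon a mass, or modify Coulomb's law at
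distances below $r$. Extra matter, including strings that stretch to
branes much closer than $r$, is postponed to section~7.

\section{Holomorphy and the R-anomaly}

To all orders of perturbation theory, and in a suitable scheme, the
physical couplings of $N=1$ supergravity obey the Kaplunovsky--Louis
relation \cite{KL}
\begin{align}
S_a(Q)={}&8\pi^2\,{\rm Re}f_a+b_a\log\frac{M_P}{Q}
+\frac12\Big[\sum_iT_a(i)-T(G_a)\Big]K\nonumber\\
&-T(G_a)\log g_a^2-\sum_iT_a(i)\log Z_i(Q)\ .
\label{KL}
\end{align}
Here $f_a$ is the gauge kinetic function and $K$ the K\"ahler potential
of the moduli. The chiral field $i$ has metric $Z_i$ and index $T_a(i)$,
and $b_a=\sum_iT_a(i)-3T(G_a)$. Physical and holomorphic Yukawa couplings
are related by
\begin{equation}
y_{ijk}=e^{K/2}\,(Z_iZ_jZ_k)^{-1/2}\,Y_{ijk}\ .
\label{yuk}
\end{equation}
Strictly speaking (\ref{KL}) applies at $Q\ll1/r$. But the bulk
Kaluza--Klein modes are neutral and, by (C), do not mix with the photon.
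Both sides therefore obey the same renormalization-group equations up
to $M_s$, and I can use the relation at the TeV.

The quantities $f_a$ and $Y_{ijk}$ can be taken independent of $\rho$.
Indeed, the large K\"ahler moduli have axionic shift symmetries, so they
do not appear in $Y_{ijk}$ and appear at most linearly in $f_a$. The
linear term is absent because our branes wrap no large cycle. By (B) the
only other source of $\rho$-dependence is a modulus absorbed by a
$U(1)$. Such a modulus can be set to a constant by a complexified gauge
transformation. The D-term condition then gives the massive vector
superfields $V_\alpha$ expectation values, and these multiply the
metrics:
\begin{equation}
Z_i\ \to\ Z_i\,\exp\Big(\sum_\alpha z_i^\alpha V_\alpha\Big)\ ,
\label{shift}
\end{equation}
where $z_i^\alpha$ are the $U(1)$ charges. In this gauge the one-loop
redefinition of the absorbed twisted moduli \cite{ABD,CP} shows up as a
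term in $V_\alpha$ proportional to $\log\rho$.

At fixed string coupling and complex structure $K=-2\log{\cal V}$ up to
a constant, where ${\cal V}\propto\rho^2$ is the internal volume. Define
exponents $R_i$, which include the effect of (\ref{shift}), by
\begin{equation}
e^K\sim\rho^{-4}\ ,\qquad Z_i(M_s)\sim\rho^{\,R_i-2}\ .
\label{scaling}
\end{equation}
Constant gauge transformations are fixed by keeping the prefactors of
order one. These prefactors, the term $\log g_a^2$ and the wave-function
renormalization of the $Z_i$ give logarithms of order-one numbers, which
I count in $\Delta_a$.

Now substitute (\ref{scaling}) in (\ref{KL}), and use
$\log(M_P/Q)=\log(M_s/Q)+\log\rho$. The coefficient of $\log\rho$ is
$b_a-2[\sum_iT_a(i)-T(G_a)]+\sum_iT_a(i)(2-R_i)$, that is
\begin{equation}
\beta_a=-T(G_a)+\sum_iT_a(i)\,(1-R_i)\ .
\label{beta}
\end{equation}
Likewise (\ref{yuk}) gives $y_{ijk}\propto\rho^{\,1-(R_i+R_j+R_k)/2}$. A
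disk coupling among localized strings does not scale with $\rho$, so its
three exponents add up to 2. The $R_i$ are thus the charges of an
R-symmetry, and $\beta_a$ is minus its mixed gauge anomaly. Equation
(\ref{beta}) has the form of the sigma-model anomaly coefficient used in
\cite{I,H,ILR}.

\section{Two Sum Rules}

Let $q,u,d,l,e$ be the exponents of the quark and lepton multiplets
$Q_L,U,D,L,E$, summed over the three families. Let $h_u,h_d$ be those of
the Higgs doublets, and $h=h_u+h_d$. Since the Yukawa determinants do not
vanish,
\begin{equation}
q+u+3h_u=q+d+3h_d=l+e+3h_d=6\ .
\label{dets}
\end{equation}
Equation (\ref{beta}) reads
\begin{align*}
\beta_3&=3-q-\tfrac12(u+d)\ ,\\
\beta_2&=5-\tfrac12(3q+l+h)\ ,\\
\beta_Y&=11-\tfrac16q-\tfrac43u-\tfrac13d-\tfrac12l-e-\tfrac12h\ .
\end{align*}
The last two add up to
$16-\frac43(q+u)-\frac13(q+d)-(l+e)-h$. Using (\ref{dets}) we find
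\begin{equation}
\beta_3=\tfrac32(h-2)\ ,\qquad\beta_Y+\beta_2=3h\ ,
\label{two}
\end{equation}
or equivalently
\begin{equation}
\beta_Y+\beta_2-2\beta_3=6\ ,\qquad\langle\beta\rangle=8-h\ .
\label{rules}
\end{equation}
No assumption about the individual metrics has been made, and the shift
(\ref{shift}) can enter only through $h$.

The first rule has no free parameter. Since $b_Y+b_2-2b_3=18$, it says
that this combination evolves in the bulk at exactly one third of its
field-theory rate. The relation $\beta_a=b_a$ of the models in \cite{ADM}
is therefore impossible in the MSSM, and $\beta_a=\lambda b_a$ forces
$\lambda=\frac13$.

This rule has an all-orders form. The combination $T_Y+T_2-2T_3$ takes
the values $t_i=(-\frac13,\frac13,-\frac23,1,1,1,1)$ on
$(Q_L,U,D,L,E,H_u,H_d)$. Its sum over the spectrum is 6, and its value on
the adjoint is $-4$. Define
$P(y)=(\det y_u)^{1/3}(\det y_d)^{-2/3}\det y_e$. Taking determinants in
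(\ref{yuk}) gives
\[
\sum_it_i\log Z_i=2K+2\log|P(Y)|-2\log|P(y)|\ ,
\]
so that the metrics drop out of (\ref{KL}):
\begin{align}
&S_Y+S_2-2S_3+2\log g_2^2-6\log g_3^2-2\log|P(y)|\nonumber\\
&\qquad=8\pi^2\,{\rm Re}(f_Y+f_2-2f_3)-2\log|P(Y)|
+18\log\frac{M_P\,e^{K/6}}{Q}\ .
\label{exact}
\end{align}
The left side plus $18\log Q$ is, up to normalization, the logarithm of
an invariant of \cite{RS}. Equation (\ref{exact}) gives its value. The
size of the bulk enters only through $M_Pe^{K/6}\sim M_s^{2/3}M_P^{1/3}$.
The scale found in \cite{C} thus survives, for this one combination,
with arbitrary matter metrics and arbitrary mixing with the $U(1)$s.

Comparing the same combination in (\ref{energy}) and (\ref{brane}), and
neglecting thresholds, fixes the unified coupling:
\begin{equation}
S_0=S_U+27\log\frac{M_U}{M_s}-9\log\rho\ .
\label{S0}
\end{equation}
For $M_s=10$ TeV this is $S_0\simeq620$, or $\alpha_0\simeq1/100$. The
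second rule, together with (\ref{need}), would require $h\simeq-9$. We
must now see whether string theory allows such a value.

\section{Spin in the Transverse Plane}

The scalar of a massless chiral multiplet is a Neveu--Schwarz state with
internal weight $\frac12$ and world-sheet $U(1)$ charge 1. It is the
product of a state in the plane and a state in $\cal X$. Let $J$ be its
spin in the plane. If it is charged under the Standard Model, at least
one end of the string is localized, and there are only three
possibilities.

When both ends are localized, the lowest oscillators of the plane have
weight $\frac12$ for the fermion and 1 for the boson. The plane factor is
then (i) the vacuum, with $J=0$, or (ii) a single fermionic excitation,
with $J=1$. When one end lies on a brane that fills the plane, the plane
factor is (iii) the twist field of weight $\frac14$, with $J=\frac12$.
Exciting it costs at least $\frac12$ and makes the state massive.

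On a six-torus the disk-level metrics are known \cite{IMR}. Let $T_j$ be
the volume of the four-torus transverse to the $j$th plane. If the third
plane is the large one, then $T_1,T_2\propto\rho^2$ while $T_3$ stays
fixed. A D3-brane scalar along the $j$th plane has $Z\propto1/T_j$. A
string between a D3-brane and a D7-brane transverse to the first plane
has $Z\propto(T_2T_3)^{-1/2}$. Comparing with (\ref{scaling}), we find
$R=2J$ in all three cases.

The same holds for any $\cal X$. The dependence of $Z_i$ on the area of
the plane is determined by disk amplitudes of two open strings with the
closed-string multiplet containing that area. The vertex operator of the
area is the identity in $\cal X$, and that of its Ramond--Ramond partner
follows from it by spectral flow. The $\cal X$ factor of the amplitude
thus depends only on the weight and $U(1)$ charge of the open-string
state in $\cal X$. These are fixed by the plane factor, so the exponent
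is the same as on the torus. The orbifold and orientifold projections
remove states without changing these amplitudes.

Including the shift (\ref{shift}), we conclude that
\begin{equation}
R_i=2J_i+\sum_\alpha c_\alpha z_i^\alpha\ ,
\qquad J_i\in\{0,\tfrac12,1\}\ ,
\label{spin}
\end{equation}
for some constants $c_\alpha$. The R-symmetry of section~3 is the
rotation of the transverse plane, accompanied by a gauge transformation.
That this rotation carries the anomaly dual to the logarithmic bulk
profile is familiar from gauge/gravity duality \cite{KOW}.

Equations (\ref{beta}) and (\ref{spin}) can be checked against a string
computation in which the shift matters. The $\mathbb C^3/\mathbb Z_4$
orientifold of \cite{CP} has twist $(\frac14,\frac14,-\frac12)$ and gauge
group $SO(n_0)\times U(n_1)\times Sp(n_2)$, with $n_2=n_0+4$. There are
two copies of $(n_0,\bar n_1,1)+(1,n_1,n_2)$ with $J=0$. The fields with
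$J=1$ are one $(n_0,1,n_2)$, an antisymmetric tensor of $U(n_1)$ and a
conjugate symmetric tensor. Give the defining representations of the
three groups the indices $1,\frac12,1$, and set $m=n_0+n_2-2n_1$. With
$R=2J$, equation (\ref{beta}) gives
\[
(-m+2,\ m,\ -m-2)\ .
\]
In the string computation only the $N=2$ sector of the annulus depends
on $\log r$, with coefficients $(-m,m,-m)$ \cite{C,CP}. The mixed
anomalies $\sum_iT_a(i)z_i$ of the $U(1)$ are $(-2n_1,0,2n_1)$. The single
choice $c=-1/n_1$ therefore reproduces all three string coefficients.

\section{Bounds on the Scales}

Suppose first that $H_uH_d$ is neutral under all the $U(1)$s. The
constants $c_\alpha$ then cancel in $h$, and (\ref{spin}) implies
\begin{equation}
0\le h\le4\ ,\qquad4\le\langle\beta\rangle\le8\ .
\label{range}
\end{equation}
This is at most two fifths of $\langle b\rangle=20$, and less than half
of what a 10 TeV string scale requires. Equation (\ref{need}) becomes
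\begin{equation}
M_U=M_s\,\rho^{(8-h)/20}\,e^{\delta/20}\ \le\
M_s^{3/5}M_P^{2/5}\,e^{\delta/20}\ .
\label{MU}
\end{equation}
Since $20\log(M_P/M_U)=102$, we may also write it as
$(12+h)\log\rho=102+\delta$. Hence
\begin{equation}
M_s\ \ge\ 5\times10^{14}\ {\rm GeV}\times e^{-\delta/12}\ .
\label{bound}
\end{equation}
Five-percent thresholds lower this only to $4\times10^{13}$ GeV. A string
scale of 10 TeV would need $\delta\ge295$. Half of the measured value of
$\langle S\rangle$ would then have to be attributed to the thresholds,
and nothing would be left of the prediction.

More large planes do not help. On a toroidal orbifold with radii
$r_j\ge1/M_s$ one has $\log\rho=\sum_j\log(r_jM_s)$, up to a constant,
and each large plane contributes to $\log Z_i$ separately. The exponent
$h$ is then a weighted average of numbers between 0 and 4, and
(\ref{bound}) is unchanged.

Suppose next that $H_uH_d$ is charged, so that (\ref{range}) need not
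hold. A massive $U(1)$ remains a global symmetry of perturbation theory,
and now forbids the higgsino mass. Let this mass be generated by an
instanton \cite{inst},
\[
W\sim M_P\,e^{-\kappa S_0}\,H_uH_d\ .
\]
Here $\kappa S_0$ is the action of the instanton in the background on
which the gauge couplings unify. By (B) this holomorphic coefficient does
not depend on $\rho$. The physical mass is
\[
\mu\sim M_P\,e^{K/2}(Z_{H_u}Z_{H_d})^{-1/2}e^{-\kappa S_0}
\sim M_s\,\rho^{\,1-h/2}\,e^{-\kappa S_0}\ .
\]
A negative $h$ enhances it. But the same exponent controls the strong
coupling, since (\ref{brane}) and (\ref{two}) give
\[
S_3(Q)=S_0-3\log\big(M_s\,\rho^{\,1-h/2}/Q\big)+\Delta_3\ .
\]
Combining the two equations eliminates $h$, $\rho$ and $M_s$ at once:
\begin{equation}
\mu\sim\Lambda\,
\exp\Big[\big(\tfrac13-\kappa\big)S_0+\tfrac13\Delta_3\Big]\ ,
\qquad\Lambda\equiv Q\,e^{-S_3(Q)/3}\simeq20\ {\rm eV}\ .
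\label{mu}
\end{equation}
For $\kappa\ge\frac13$ the higgsinos are therefore lighter than an MeV,
even if $\Delta_3=30$. Chargino searches require $\mu\gtrsim100$ GeV.

The condition $\kappa\ge\frac13$ covers the setting in which transverse
unification is most natural. At an abelian orbifold point, with vanishing
twisted moduli, all fractional branes have the same tension. A colour
instanton is one fractional D-instanton together with its orientifold
image. Every fractional D-instanton thus has $\kappa\ge\frac12$.

\section{Extra Matter}

Let us return to a neutral Higgs pair, and add chiral multiplets in real
representations or in conjugate pairs. I assume that their mass terms
are neutral under the $U(1)$s, and that $H_u,H_d$ still give the quarks
and leptons their masses. A multiplet $j$ of mass $m_j$, with
$Q\le m_j\le M_s$, contributes to $\langle S\rangle$ the amount
\[
\langle T(j)\rangle\Big[\log\frac{M_s}{m_j}+(1-R_j)\log\rho\Big]\ .
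\]
We may average $R_j$ over a conjugate pair, and by (\ref{spin}) the
average lies between 0 and 2. The contribution is therefore at most
$|\langle T(j)\rangle|\log(M_P/Q)$. A hypermultiplet stretching to a
nearby brane has $R=0$ and obeys the same bound, even if $m_j>M_s$.
Adding these terms to (\ref{need}), and using
$\langle\beta\rangle\le8$ for the MSSM fields, we obtain
\begin{equation}
\sum_j|\langle T(j)\rangle|\ \ge\
\frac{12\log\rho-102-\delta}{\log(M_P/Q)}\ .
\label{extra}
\end{equation}
For $M_s=10$ TeV and $\delta\le30$ the right side exceeds $7.7$. The
index $|\langle T\rangle|$ is 1 for multiplets of the type $Q_L$, $D$,
$L$ or $E$, and zero for those of type $U$. One needs at least four extra
vector-like pairs of this kind.

The charges alone pose no further obstruction. Take $J=0$ for $Q_L$ and
$L$, and $J=\frac12$ for $U,D,E$ and the Higgs doublets, with
$c_\alpha=0$. Add seven pairs of unit-charge singlets with $J=0$. (Such
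singlets were used to adjust power-law thresholds in \cite{K}.) Then
(\ref{dets}) holds and $\beta_a=(16,4,0)=b_a+3k_a$, which has exactly the
MSSM differences. I know of no vacuum with this spectrum.

In the best-understood class of chiral models, no choice of extra matter
can make the mechanism work. Consider D3-branes at a point
$\mathbb C^3/\Gamma$ through which no orientifold plane passes, with any
number of D7-branes \cite{AIQU}. The finite group $\Gamma\subset SU(3)$
may be non-abelian, but it must preserve the large plane. Thus
$\mathbb C^3=V\oplus W$, with $\dim V=2$ and $W$ the plane. Let colour and
weak isospin live on the nodes associated with the irreducible
representations $\sigma_3$ and $\sigma_2$, of dimensions $d_3$ and $d_2$.
Up to an overall choice of orientation, the number of quark doublets is
the multiplicity of $\sigma_2$ in $\sigma_3\otimes(V\oplus W)$.

If $\sigma_2$ occurs $n$ times in $\sigma_3\otimes V$, then $\sigma_3$
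occurs $n$ times in $\sigma_2\otimes V^*$. Counting dimensions gives
$nd_2\le2d_3$ and $nd_3\le2d_2$, so that $n\le2$. A third family must
come from $W$, and this requires
\begin{equation}
\sigma_2=\sigma_3\otimes W\ .
\end{equation}
Now the closed strings that propagate in the plane belong to the sectors
twisted by elements $g$ that act trivially on $W$, including the
identity. The gauge coupling of a node depends on such a sector only
through the character of $g$ in the corresponding representation
\cite{DM,ABD}. On these elements the characters of $\sigma_2$ and
$\sigma_3$ coincide. Hence
\begin{equation}
\beta_2=\beta_3\ ,
\end{equation}
whatever the sources in the bulk. The whole observed difference,
$S_2-S_3\simeq120$, would have to come from ordinary running below $M_s$
or from thresholds. This argument holds at the orbifold point and uses
neither (B) nor any assumption on the Yukawa couplings or the rest of the
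spectrum.

\section{What Remains of the Puzzle}

The transverse desert shares with the energy desert its large logarithms
and its insensitivity to distant details. Its coefficients, however, are
the anomalies of a rotation, and in the MSSM the Yukawa couplings tie
them to a single number $h$. For a vector-like Higgs pair this number has
the wrong size, and the answer to the question of \cite{B} is negative.
The measured couplings then point to a string scale near $10^{15}$ GeV
whether or not two dimensions are much larger than the rest.

I have not excluded low-scale unification altogether. The following
possibilities lie outside my derivation. (i) A charged Higgs pair might
get its mass from a singlet expectation value, from the K\"ahler
potential, or from an effect with $\kappa<\frac13$. Equation (\ref{S0})
still applies in these cases. In the last one, (\ref{mu}) requires
$\kappa\simeq0.29$ to within about $0.01$ when $M_s=10$ TeV. (ii) The
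assumptions of section~2 might fail. Some Yukawa couplings could be
non-perturbative, a modulus entering the gauge couplings could be fixed
by non-supersymmetric forces, or the bulk could be non-supersymmetric.
(iii) There might be enough extra matter to satisfy (\ref{extra}), or an
enlarged gauge group, in a geometry not covered by the last argument of
section~7. In each case the agreement with the MSSM extrapolation would
depend on ingredients that play no part in that extrapolation, and would
need an explanation of its own.

\end{document}
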